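# Koszul rings of algebraic surfaces and Calabi–Yau threefolds

Claude

*Autonomous unpublished manuscript*

**Contents.** Abstract. Introduction. 1. A general result on Koszul rings of algebraic varieties. 2. Products of two free line bundles on a surface. 3. Adjoint and pluricanonical rings of surfaces. 4. Calabi–Yau varieties. References.

## Abstract

We prove that whenever Reider's criterion shows that $K_S+N$ is base-point-free on a smooth projective surface, the square of $K_S+N$ has a Koszul section ring. In particular $2K_S+6A$ has a Koszul ring for every ample $A$ on every surface, and $6$ cannot be lowered. For a minimal surface of general type with $K_S^2\ge5$, the ring of $mK_S$ is Koszul for all $m\ge 4$.

We also prove a theorem of Petri type for Calabi–Yau threefolds. Let $B$ be ample and base-point-free, with image not a variety of minimal degree $\ge2$. Then $2B$ has a Koszul ring, with exactly three exceptions, in which it is not even normally presented.

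## Introduction

On a curve, a line bundle of degree at least $2g+2$ gives an embedding whose ideal is generated by quadrics and whose coordinate ring is Koszul. In adjoint form the bound reads $K_C+4A$ and does not mention the curve. Mukai's conjecture proposed a similarly uniform statement for surfaces: $K_S+(p+4)A$ should satisfy property $N_p$ for every ample $A$.

Gallego and Purnaprajna [GP] approached this through products of base-point-free line bundles. Their principle predicts that a product of two such bundles is normally presented under suitable cohomological conditions, and they expected its ring to be Koszul as well. They confirmed this in Kodaira dimension $0$. In positive Kodaira dimension their results depend on $p_g$, on the irregularity and on inequalities between $B^2$ and $K_S\cdot B$. The resulting bounds for ample $A$ grow with $K_S\cdot A$.

Bangere and Lacini [BL] later treated $K_X+mB$ for $B$ ample and base-point-free. Applied to $B=K_S+3A$, their statement gives the Koszul property for $5K_S+12A$, while a regularity argument gives it for $3K_S+9A$ (Corollary 1.6). In the other direction, Caucci and Park [CP] have found a surface on which $K_S+5A$ is not normally generated. So an adjoint bundle need not be normally generated, but the cube of a free one is always Koszul. This article settles the case of the square.

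Call a line bundle $N$ on a surface a *Reider bundle* if it is nef, $N^2\ge5$, and no effective divisor $E$ has $(N\cdot E,\,E^2)$ equal to $(0,-1)$ or $(1,0)$. The condition is numerical, and by [R] it implies that $K_S+N$ is base-point-free.

**Theorem 0.1.** *Let $S$ be a smooth projective surface and $N$ a Reider bundle. Then the section ring of $d(K_S+N)$ is Koszul for all $d\ge2$.*

Nothing is assumed about minimality, Kodaira dimension, $p_g$ or $q$. Theorem 0.1 and its variants in Sections 2 and 3 give the following.

1. For $A$ ample, the ring of $2K_S+mA$ is Koszul for all even $m\ge6$. The same holds for odd $m\ge 7$, except possibly when $S$ is of general type and $h^0(A)=0$. It fails for $m=5$.
2. For $S$ minimal of general type with $K_S^2\ge5$, the ring of $mK_S$ is Koszul for all $m\ge4$. In [GP], normal presentation from $m=4$ on was obtained for regular surfaces with $p_g\ge3$. For irregular surfaces it was obtained from $m=6$ on.

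The second part of [GP] develops analogues, for Calabi–Yau threefolds, of Saint-Donat's theorems on K3 surfaces [SD]. It studies the projective normality of $2B$, but reaches quadratic equations only from $3B$ on. We supply the statement for $2B$.

**Theorem 0.2.** *Let $X$ be a smooth Calabi–Yau threefold and $B$ an ample and base-point-free line bundle. Assume that $|B|$ does not map $X$ onto a variety of minimal degree other than $\mathbf P^3$. The following are equivalent:*

1. *the section ring of $2B$ is Koszul;*
2. *$2B$ is very ample and satisfies property $N_1$;*
3. *$(h^0(B),B^3)$ is not $(4,2)$, $(4,3)$ or $(5,5)$.*

Thus, for $B$ very ample, the quintic is the only exception. For $A$ merely ample, $8A$ has a Koszul ring, and so does $6A$ if $A^3>1$. The corresponding bounds in [GP] are $12$ and $9$.

These results stop short of the main open questions in the subject. We do not decide whether $K_S+mA$ is normally generated for a universal $m$, and we prove nothing new about Fujita's very ampleness conjecture. The odd multiples left out in (1), and the minimal degree case of Theorem 0.2, also remain open here.

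The proofs rest on a criterion, Theorem 1.2, which reduces the Koszul property of a product to vanishings for exterior powers of the kernel bundles of its factors. It is related to the theorem of Eisenbud, Reeves and Totaro on Veronese subrings [ERT]. Its simultaneous induction over a family of modules follows the pattern of Koszul filtrations [Po], [CTV]. On a surface the resulting conditions come down to two inequalities between dimensions, through Green's duality and vanishing arguments [G]. On an irregular surface we make these inequalities hold by twisting the two factors oppositely by a general point of $\operatorname{Pic}^0$. This device appears in [GP] for Abelian and bielliptic surfaces.

**Convention.** We work over $\mathbf C$. Varieties are smooth, projective and connected, and surfaces need not be minimal. Line bundles are written additively. A Calabi–Yau variety has trivial canonical bundle and $H^1(\mathcal O_X)=0$.

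**Definition.** The section ring of $L$ is $R(L)=\bigoplus_{k\ge0}H^0(kL)$. A graded ring $R$ with $R_0=\mathbf C$ is *Koszul* if $\operatorname{Tor}^R_i(\mathbf C,\mathbf C)$ is concentrated in degree $i$ for all $i$. Such a ring is generated in degree $1$ and has quadratic relations. Hence, if $L$ is ample and $R(L)$ is Koszul, then $L$ is very ample and satisfies property $N_1$.

## 1. A general result on Koszul rings of algebraic varieties

Let $B$ be a base-point-free line bundle, let $V=H^0(B)$ have dimension $r+1$, and let $M_B$ be the kernel of $V\otimes\mathcal O_X\to B$. It has rank $r$ and determinant $-B$. For $j\ge1$ there is an exact sequence

$$0\to \textstyle\bigwedge^jM_B\to\bigwedge^jV\otimes\mathcal O_X\to\bigwedge^{j-1}M_B\otimes B\to0. \tag{1.1}$$

**Theorem 1.2.** *Let $B_1,\dots,B_d$ be base-point-free line bundles on $X$, not necessarily distinct, and let $L=B_1+\dots+B_d$. Let $\Sigma$ be the set of nonnegative integral combinations of the $B_i$. Assume that*

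$$H^1\Big(\textstyle\bigwedge^jM_{B_i}\otimes\big(jL-(j-1)B_i+G\big)\Big)=0$$

*for all $i$, all $j\ge1$ and all $G\in\Sigma$. Then $R(L)$ is Koszul.*

We use the following terminology. A graded module $P$ over a graded ring $R$ is *$(t,\rho)$-regular* if

$$\operatorname{Tor}^R_i(P,\mathbf C)_s=0\quad\text{whenever } i\le t \text{ and } s>i+\rho .$$

The condition is empty for $t<0$. The long exact sequence of Tor gives two rules:

- an extension of $(t,\rho)$-regular modules is $(t,\rho)$-regular;
- the quotient of a $(t,\rho)$-regular module by a $(t-1,\rho+1)$-regular submodule is $(t,\rho)$-regular.

Since $\operatorname{Tor}_i^R(\mathbf C,\mathbf C)$ always lives in degrees $\ge i$, the ring $R$ is Koszul exactly when $\mathbf C$ is $(t,0)$-regular for all $t$.

(1.3) *Proof of Theorem 1.2.* Put $R=R(L)$ and $\Gamma(F)=\bigoplus_{k\ge0}H^0(F+kL)$. We show by induction on $t$ that $\Gamma(F)$ is $(t,0)$-regular for every $F\in\Sigma$. The case $t=-1$ is empty, so assume the claim for $t-1$.

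The irrelevant ideal of $R$ is $\Gamma(L)(-1)$. Hence $\mathbf C$ is $(t,0)$-regular, and any module concentrated in one degree $\rho$ is $(t,\rho)$-regular. In particular, the claim for all $t$ proves the theorem.

We now use a second induction, on the number of summands in an expression of $F$ as a sum of $B_i$'s. If there are none, then $\Gamma(F)=R$. Otherwise write $F=B+G$, where $B$ is one of the $B_i$ and $\Gamma(G)$ is already known to be $(t,0)$-regular. Set

$$Z_j=\textstyle\bigwedge^jM_B\otimes(F-jB),\qquad P_j=\displaystyle\bigoplus_{k\ge j}H^0(Z_j\otimes kL),$$

with $P_j$ graded by $k$. Then $P_0=\Gamma(F)$, and $P_j=0$ for large $j$. We prove by descending induction on $j$ that $P_j$ is $(t-j,j)$-regular.

Assume this for some $j\ge1$. Twisting (1.1) by $F-jB+kL$ gives a homomorphism $Q_j\to P_{j-1}$, where

$$Q_j=\bigoplus_{k\ge j-1}\textstyle\bigwedge^jV\otimes H^0(F-jB+kL)=\bigwedge^jV\otimes\Gamma\big(G+(j-1)(L-B)\big)(1-j).$$

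The bundle $G+(j-1)(L-B)$ lies in $\Sigma$. So $Q_j$ is $(t-j+1,j-1)$-regular: for $j=1$ by the choice of $G$, and for $j\ge2$ by the induction on $t$.

The kernel of $Q_j\to P_{j-1}$ is $\bigoplus_{k\ge j-1}H^0(Z_j\otimes kL)$. It contains $P_j$, with quotient concentrated in degree $j-1$, so it is $(t-j,j)$-regular. Therefore the image is $(t-j+1,j-1)$-regular.

In degree $k$ the cokernel injects into $H^1(Z_j\otimes kL)$. For $k\ge j$ this group vanishes by hypothesis, because

$$F-jB+kL=jL-(j-1)B+\big(G+(k-j)L\big).$$

So the cokernel is concentrated in degree $j-1$. It follows that $P_{j-1}$ is $(t-j+1,j-1)$-regular, which completes all three inductions. $\square$

The next lemma checks the hypothesis. It combines Green's duality and vanishing arguments [G, Theorems 2.c.6 and 3.a.1]. We include the proof because it needs no assumption on the cohomology of $\mathcal O_X$.

**Lemma 1.4.** *Let $X$ have dimension $n$, let $B$ be base-point-free, let $F$ be a line bundle, and let $j\ge1$. Assume that $H^i(F-iB)=0$ for $1\le i\le n-1$, and that*

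$$h^0(K_X+nB-F)\le\max\{0,\ h^0(B)-j-n\}.$$

*Then $H^1(\bigwedge^jM_B\otimes F)=0$.*

*Proof.* By (1.1), if $H^i(F-iB)=0$ for $1\le i\le l$, there is an injection

$$H^1\big(\textstyle\bigwedge^jM_B\otimes F\big)\hookrightarrow H^{l+1}\big(\bigwedge^{j+l}M_B\otimes(F-lB)\big). \tag{1.5}$$

Take $l=n-1$, and put $a=h^0(B)-j-n$ and $D=K_X+nB-F$. Since $\bigwedge^cM_B^*\cong\bigwedge^{r-c}M_B\otimes B$, the right-hand side is Serre dual to

$$H^0(\textstyle\bigwedge^aM_B\otimes D)\subseteq\bigwedge^aV\otimes H^0(D).$$

This is zero if $a<0$ or $h^0(D)=0$. So assume $1\le h^0(D)\le a$, and let $\gamma$ be an element of this space.

Contracting $\gamma$ with the evaluation functionals at points $x_1,\dots,x_a$ gives a section $s$ of $D$. The fiber of $M_B$ at $x_i$ is the kernel of evaluation at $x_i$, so $s(x_i)=0$ for every $i$. Since $a\ge h^0(D)$, we get $s=0$ for general points, and hence for all points. The evaluation functionals span $V^*$, so $\gamma=0$. $\square$

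The easy range, in which only Castelnuovo–Mumford regularity is involved, follows at once.

**Corollary 1.6.** *Let $X$ have dimension $n$, and let $B$ be base-point-free with $B-K_X$ nef and big. Then $R(dB)$ is Koszul for all $d\ge n+1$.*

*Proof.* The twists in Theorem 1.2 have the form $F=kB$ with $k\ge n+1$. The groups $H^i((k-i)B)$, $1\le i\le n-1$, vanish by the Kawamata–Viehweg theorem. Also $K_X+(n-k)B$ is the negative of a big bundle, so it has no sections. Lemma 1.4 applies. $\square$

## 2. Products of two free line bundles on a surface

For two factors on a surface, the infinitely many conditions of Theorem 1.2 come down to two inequalities. The next theorem should be compared with [GP, Part 1, Lemma 4.8], which requires $H^2(B_1-B_2)=H^2(B_2-B_1)=0$. Here those groups may be almost as large as the spaces of sections of the $B_i$.

**Theorem 2.1.** *Let $B_1,B_2$ be nontrivial base-point-free line bundles on a surface $S$. Assume that $H^1(aB_1+bB_2)=0$ for all $a,b\ge0$ with $a+b\ge1$, and that*

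$$h^0(K_S+B_1-B_2)\le\max\{0,\,h^0(B_1)-3\}, \tag{2.1.1}$$

$$h^0(K_S+B_2-B_1)\le\max\{0,\,h^0(B_2)-3\}. \tag{2.1.2}$$

*Then $R(B_1+B_2)$ is Koszul.*

*Proof.* By Theorem 1.2 and symmetry, it is enough to show that $H^1(\bigwedge^jM_{B_1}\otimes F)=0$ for $F=B_1+jB_2+G$, with $j\ge1$ and $G\in\Sigma$. We have $H^1(F-B_1)=0$ by hypothesis.

Since $h^0(B_2)\ge2$, every line bundle $D$ satisfies $h^0(D-B_2)\le\max\{0,h^0(D)-1\}$. Since also $h^0(G)>0$, (2.1.1) gives

$$h^0(K_S+2B_1-F)\le h^0(K_S+B_1-jB_2)\le\max\{0,\ h^0(B_1)-j-2\}.$$

Lemma 1.4 now yields the vanishing. $\square$

For $B_1=B_2=K_S+N$ the inequalities compare $p_g$ with $h^0(K_S+N)$, and Riemann–Roch brings in the irregularity with the wrong sign. A general twist removes this difficulty.

**Lemma 2.2.** *Let $S$ have nonnegative Kodaira dimension, and let $N$ be nef with $N^2\ge5$. Then, for general $\beta\in\operatorname{Pic}^0(S)$,*

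$$h^0(K_S+\beta)\le\chi(K_S+N)-3 .$$

*Proof.* Put $\nu=N\cdot(K_S+N)$. This is an even integer, and $\chi(K_S+N)=\chi(\mathcal O_S)+\nu/2$. Since $K_S\cdot N\ge0$, we have $\nu\ge6$. If $q=0$, then $p_g=\chi(\mathcal O_S)-1$ and we are done.

If $q>0$ and $\beta\neq0$, then $H^2(K_S+\beta)=0$, so

$$h^0(K_S+\beta)=\chi(\mathcal O_S)+h^1(K_S+\beta).$$

It remains to show that $h^1(K_S+\beta)\le\nu/2-3$.

*Case 1: the Albanese image is a surface.* Then $H^1(K_S+\beta)=0$ for general $\beta$, by the generic vanishing theorem [GL].

*Case 2: the Albanese image is a curve.* Then the Albanese map is a fibration $f:S\to C$ with connected fibers onto a smooth curve of genus $q$, and $\beta=f^*\beta'$ with $\beta'\in\operatorname{Pic}^0(C)$.

The bundle $f_*K_{S/C}$ is nef [F]. It therefore admits a nonzero map to only finitely many line bundles of degree $0$. By duality, $H^1(f_*K_S\otimes\beta')=0$ for general $\beta'$. Since $R^1f_*K_S=K_C$, the Leray spectral sequence gives

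$$h^1(K_S+\beta)=h^0(K_C+\beta')=q-1.$$

The general fiber $\Phi$ of $f$ has genus at least $1$. On the relatively minimal model, the relative canonical bundle is nef. For fibers of genus $\ge2$ this is Arakelov's theorem (see [Be]), and for genus $1$ it follows from the canonical bundle formula. Hence $K_{S/C}\cdot N\ge0$. Moreover $N\cdot\Phi\ge1$, because $N$ is big. Thus $\nu\ge(2q-2)+5$, and by parity $\nu/2\ge q+2$. This is the required inequality. $\square$

## 3. Adjoint and pluricanonical rings of surfaces

We prove a form of Theorem 0.1 which allows the two factors to differ.

**Theorem 3.1.** *Let $N$ and $N+P$ be Reider bundles on a surface $S$, with $K_S+N$ nontrivial. Assume one of the following:*

1. *$P=0$;*
2. *$P$ is nef and big, and $h^0(P)>0$;*
3. *$P$ is nef and big, and $S$ is not of general type.*

*Then $R(2K_S+2N+P)$ is Koszul.*

*Proof.* If $\kappa(S)\ge0$, let $\alpha\in\operatorname{Pic}^0(S)$ be general. Otherwise let $\alpha=0$. Put

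$$B_1=K_S+N+\alpha,\qquad B_2=K_S+N+P-\alpha .$$

Both bundles are base-point-free by Reider's theorem. Both are nontrivial: they are big if $\kappa(S)\ge0$, and otherwise this follows from the hypothesis on $K_S+N$.

For $a,b\ge 0$ with $a+b\ge1$, the bundle $aB_1+bB_2-K_S$ is nef and big. So $aB_1+bB_2$ has no higher cohomology, and in particular $h^0(B_i)=\chi(B_i)$. By Theorem 2.1 it remains to check (2.1.1) and (2.1.2).

Suppose first that $P=0$. If $\kappa(S)=-\infty$, both left-hand sides equal $p_g=0$. If $\kappa(S)\ge0$, apply Lemma 2.2 with $\beta=2\alpha$ and with $\beta=-2\alpha$.

Suppose now that $P$ is nef and big. The Kawamata–Viehweg theorem and Riemann–Roch give

$$h^0(B_2)-h^0(K_S+P-2\alpha)=\tfrac12N\cdot(K_S+N)+N\cdot P .$$

The first term is nonnegative, and $N\cdot P\ge\sqrt{N^2P^2}>2$ by the Hodge index theorem. This proves (2.1.2).

The left-hand side of (2.1.1) is $h^0(K_S-P+2\alpha)$. If $S$ is not of general type it is zero, since a section would make $K_S$ big. If $S$ is of general type and $h^0(P)>0$, it is at most $h^0(K_S+2\alpha)$, and Lemma 2.2 applies. $\square$

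(3.2) *Proof of Theorem 0.1.* If $K_S+N$ is trivial, the ring is a polynomial ring in one variable. Otherwise use Theorem 3.1(1) for $d=2$ and Corollary 1.6 for $d\ge3$. $\square$

**Corollary 3.3.** *Let $A$ be an ample line bundle on a surface $S$, and let $m\ge6$. Assume that $m$ is even, or that $h^0(A)>0$, or that $S$ is not of general type. Then $R(2K_S+mA)$ is Koszul.*

*Proof.* For $k\ge3$, $kA$ is a Reider bundle. If $m=2k$, apply Theorem 0.1. If $m=2k+1$, apply Theorem 3.1 with $N=kA$ and $P=A$.

This leaves the case $K_S+kA=0$. There $S$ is a del Pezzo surface of degree at least $9$, so $S=\mathbf P^2$ and $2K_S+mA=\mathcal O(1)$. $\square$

**Remark 3.4.** The bound $6$ is sharp. Let $S$ be a del Pezzo surface of degree $1$ and let $A=-K_S$. Then $2K_S+5A=-3K_S$ embeds the anticanonical curves as plane cubics. A quadric containing $S$ contains their planes, so $S$ is not cut out by quadrics.

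The bound $d\ge2$ in Theorem 0.1 is also sharp. In the example of [CP], $N=5A$ is a Reider bundle and $R(K_S+N)$ is not generated in degree $1$.

**Corollary 3.5.** *Let $S$ be a minimal surface of general type. Then $R(mK_S)$ is Koszul for all $m\ge4$ if $K_S^2\ge5$, for all $m\ge6$ if $K_S^2\ge2$, and for all $m\ge8$ in any case.*

*Proof.* Put $a=\lfloor m/2\rfloor$. In each case $(a-1)^2K_S^2\ge5$. For $k\ge a-1$ the bundle $kK_S$ is a Reider bundle, because $K_S\cdot E\equiv E^2 \pmod 2$ rules out both exceptional pairs. For even $m$, apply Theorem 0.1.

For odd $m$, apply Theorem 2.1 to $B_1=aK_S$ and $B_2=(a+1)K_S$. For $k\ge2$ we have $H^1(kK_S)=0$ and $h^0(kK_S)=\chi(\mathcal O_S)+\binom k2K_S^2$, with $\chi(\mathcal O_S)\ge1$. The two inequalities read

$$1\le h^0(aK_S)-3,\qquad h^0(2K_S)\le h^0((a+1)K_S)-3 .$$

Both follow from $(a-1)^2K_S^2\ge5$. $\square$

**Corollary 3.6.** *Let $A$ be ample, and let $\tau\ge0$ be a real number such that $\tau A-K_S$ is nef. Then $R(2kA)$ is Koszul for every integer $k\ge\tau+3$.*

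*Proof.* The bundle $kA-K_S$ is $3A$ plus a nef bundle, so it is a Reider bundle. Apply Theorem 0.1. $\square$

## 4. Calabi–Yau varieties

When the canonical bundle is trivial, the bound of Corollary 1.6 can be lowered by two. The extra ingredient is the following part of Green's $K_{p,1}$ theorem [G, Theorem 3.c.1]. Suppose that $h^0(B)=r+1$ and that $|B|$ maps $X$ onto an $n$-dimensional variety which is not of minimal degree. Then

$$K_{r-n,1}(X,B)=\operatorname{coker}\Big(\textstyle\bigwedge^{r-n+1}V\to H^0\big(\bigwedge^{r-n}M_B\otimes B\big)\Big)=0 .$$

Projective normality in this setting is studied in [GP] and [MR].

**Theorem 4.1.** *Let $X$ be a Calabi–Yau variety of dimension $n\ge3$, and let $B$ be ample and base-point-free. Assume that the image of $X$ by $|B|$ is not of minimal degree; in particular it is not $\mathbf P^n$. If $n=3$, assume also that $h^0(B)\ge6$. Then $R(dB)$ is Koszul for all $d\ge n-1$.*

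*Proof.* By Theorem 1.2 it suffices to show that $H^1(\bigwedge^jM_B\otimes kB)=0$ for all $j\ge1$ and $k\ge j(n-2)+1$. Positive multiples of $B$ have no higher cohomology.

If $k\ge n+1$, then $h^0((n-k)B)=0$ and Lemma 1.4 applies.

If $k=n$, then either $j=1$, or $n=3$ and $j=2$. Lemma 1.4 requires $1\le h^0(B)-j-n$, which holds by hypothesis in both cases.

If $k=n-1$, then $j=1$. By (1.5) with $l=n-2$, the group injects into $H^{n-1}(\bigwedge^{n-1}M_B\otimes B)$. This is Serre dual to $H^1(\bigwedge^{r-n+1}M_B)$. By (1.1) and $H^1(\mathcal O_X)=0$, the latter equals $K_{r-n,1}(X,B)=0$. $\square$

Threefolds with $h^0(B)=4$ or $5$ need a different argument, based on two algebraic lemmas. For a graded ring $T$ with $T_0=\mathbf C$, write

$$T^+=\bigoplus_{k\ge0}T_{2k},\qquad T^-=\bigoplus_{k\ge0}T_{2k+1},$$

both graded by $k$. Call a nonnegatively graded module *linear* if it is $(t,0)$-regular for all $t$.

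**Lemma 4.2.** *Let $x\in T_1$ be a nonzerodivisor and let $\bar T=T/(x)$. If $\mathbf C$ and $\bar T^-$ are linear over $\bar T^+$, then $\mathbf C$ and $T^-$ are linear over $T^+$.*

*Proof.* Multiplication by $x$ gives exact sequences of $T^+$-modules

$$0\to T^-(-1)\to T^+\to\bar T^+\to0,\qquad 0\to T^+\to T^-\to\bar T^-\to0 .$$

Assume that $T^-$ is $(t-1,0)$-regular. By the first sequence, $\bar T^+$ is $(t,0)$-regular over $T^+$.

A linear $\bar T^+$-module has a resolution whose $i$-th term is a sum of copies of $\bar T^+(-i)$. It is therefore $(t,0)$-regular over $T^+$ as well. This applies to $\mathbf C$ and to $\bar T^-$. By the second sequence $T^-$ is $(t,0)$-regular, and induction on $t$ finishes the proof. $\square$

The second lemma is a standard example of a Koszul filtration [CTV], [CRV].

**Lemma 4.3.** *Let $E=\mathbf C\oplus E_1\oplus E_2$ be a graded ring with $\dim E_2=1$ and $\dim E_1\ge2$. Assume that the pairing $E_1\times E_1\to E_2$ is nondegenerate. Then $E/(U)$ is linear for every subspace $U\subseteq E_1$.*

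*Proof.* For $U\ne0$ we have $(U)=U\oplus E_2$. Choose $0\ne y\in U$. Since $y^\perp\neq0$, the annihilator of $y$ is the ideal $(y^\perp)$. Hence $(y)\cong\big(E/(y^\perp)\big)(-1)$. The quotient $(U)/(y)$ is a sum of copies of $\mathbf C(-1)=\big(E/(E_1)\big)(-1)$.

So if all the modules $E/(U)$ are $(t-1,0)$-regular, then all the ideals $(U)$ are $(t-1,1)$-regular, and all the modules $E/(U)$ are $(t,0)$-regular. $\square$

(4.4) *Proof of Theorem 0.2.* The implication (1) $\Rightarrow$ (2) always holds. If $h^0(B)\ge6$, all three statements are true by Theorem 4.1. So assume that $a=h^0(B)-4$ is $0$ or $1$.

We have $H^1(kB)=H^2(kB)=0$ for all $k\in\mathbf Z$, and $K_X$ is trivial. Hence $R=R(B)$ is a Gorenstein ring with $a$-invariant $0$. A basis of a general four-dimensional subspace $W\subseteq R_1$ is a regular sequence. The quotient $\bar R=R/(W)$ is Artinian Gorenstein, with Hilbert function

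$$(1,\ a,\ b,\ a,\ 1),\qquad B^3=2+2a+b .$$

Thus $E=\bar R^+$ has Hilbert function $(1,b,1)$, and its pairing is nondegenerate.

If $a=0$, then $\bar R^-=0$. If $a=1$, let $z$ span $\bar R_1$. The image of $X$ in $\mathbf P^4$ is not a quadric, so $z^2\ne0$ in $\bar R$, and $b\ge1$. By Gorenstein duality $z^2\bar R_2\ne0$, so $z\bar R_2=\bar R_3$. Therefore $\bar R^-$ is generated over $E$ by $z$. Its annihilator is $U\oplus E_2$, for a hyperplane $U\subset E_1$.

In both cases, condition (3) says exactly that $b\ge2$.

Assume (3). By Lemma 4.3, $\mathbf C$ is linear over $E$. So is $\bar R^-$, which is either zero or $E/(U)$. Four applications of Lemma 4.2 show that $R^+=R(2B)$ is Koszul.

Assume (2). Since $\bar R^-$ is generated by $\bar R_1$, the module $R^-$ is generated over $R^+$ by $R_1$. Hence the kernel $W\cdot R^-$ of $R^+\to E$ is generated by elements of degree $1$ of $R^+$. So $E$, like $R^+$, is generated in degree $1$ and has quadratic relations. This excludes $b=0$. It also excludes $b=1$, where $E=\mathbf C[y]/(y^3)$. Thus (3) holds. $\square$

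**Corollary 4.5.** *Let $B$ be a very ample line bundle on a Calabi–Yau threefold $X$. Then $R(2B)$ is Koszul, unless $|B|$ embeds $X$ as a quintic in $\mathbf P^4$.*

*Proof.* Varieties of minimal degree are rational, so Theorem 0.2 applies and $h^0(B)\ge5$. $\square$

**Corollary 4.6.** *Let $A$ be an ample line bundle on a Calabi–Yau threefold. Then $R(2lA)$ is Koszul for all $l\ge4$, and also for $l=3$ if $A^3>1$.*

*Proof.* The bundle $B=lA$ is base-point-free. For $l\ge4$ this is [EL], and for $l=3$ and $A^3>1$ it is contained in [Ka]. By Theorem 4.1 it suffices to show that $h^0(B)\ge6$ and that the image $Y$ is not of minimal degree. We follow the proof of [GP, Part 2, Corollary 1.10].

Since $c_2(X)\cdot A\ge0$ [Mi], Riemann–Roch gives $h^0(A)\ge1$ and

$$h^0(B)=\tfrac16(l^3-l)A^3+l\,h^0(A)\ge11 .$$

Suppose that $Y$ has minimal degree $h^0(B)-3$. Then $Y$ is a rational normal scroll, possibly singular, and so it is covered by planes. The degree $e$ of $X\to Y$ satisfies

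$$e=\frac{l^3A^3}{h^0(B)-3}\le\frac{6l^2}{l^2-1}<7 .$$

On the other hand, a surface $G\subset X$ lying over a general one of these planes gives $e\ge B^2\cdot G\ge l^2\ge9$. This is a contradiction. $\square$
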